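# A Linearly Stable Scalar Field Model for Dark Matter Spikes with an Inner Edge

Claude

*Autonomous unpublished manuscript*

## Abstract

A dark matter spike around a black hole is expected to follow a power law, $\rho\propto r^{-\gamma}$, outside an inner edge $r_b$. Daghigh, Green and Kunstatter recently obtained this profile from a real scalar field with a numerically reconstructed potential, so that backreaction could be studied from an action. We show that their configuration has negative canonical energy when the black hole is displaced, whatever the potential. We then construct a model free of this defect, using a triplet of scalar fields and a thin wall under tension at $r_b$. The solution is known in closed form, has exactly the required density for $r>r_b$, and obeys the dominant energy condition. We prove that it is linearly stable in every multipole of both parities, with backreaction included. The cavity inside the wall can be empty if $r_b\ge 20M$. For $r_b=4M$ we prove stability when the cavity retains one tenth of the power law density. The results cover all four spikes that these authors considered for Sgr A\* and M87\*.

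## 1 Introduction

The slow growth of a black hole compresses the dark matter (DM) around it into a spike [1, 2]. Spikes can affect both the shadow and the gravitational waves of the black hole, and several metrics have been built to describe such environments [3–6]. These metrics start from a prescribed stress tensor, which does not determine how the matter responds to a perturbation.

Daghigh, Green and Kunstatter (DGK) [7] addressed this by fitting the potential of a real scalar field to the spike. Their solution is numerical and violates the dominant energy condition. Its radial pressure is nonzero at $r_b$, so it can be joined to an empty cavity only through a shell with pressure but no surface energy, which their action does not supply. They left the coupled perturbations for later work. A ringdown calculation, however, needs a stable background.

The inner edge is the main obstacle. In Newtonian gravity a spherical shell exerts no force on a mass inside it, so nothing holds the black hole at the center. Thin shells around a black hole can be radially stable [8], but elastic membranes are unstable in the dipole [9], and self-gravitating fluid shells have growing nonradial modes [10]. For thick elastic shells the polar problem was left open in [11]. The stability theorem for collisionless shells in [12] concerns spherical perturbations. We know of no earlier example of static matter, separated from a black hole by vacuum, that is stable in all multipoles.

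Here we give such an example. Its ingredients are familiar. A scalar triplet in a hedgehog configuration behaves as a cloud of radial strings [13], and a noncanonical kinetic term gives it a power law density [14]. Perturbations of hedgehogs that reach the horizon were studied in [15]. Hedgehogs outside a bubble wall were considered in spherical symmetry in [16]. What is new is the proof that strings ending on a suitable wall hold the black hole at the center.

Sec. 2 describes the spike, and Sec. 3 gives the model and the main theorem. In Sec. 4 we compute the energy of perturbations, both for our model and for a single scalar field. Sec. 5 proves the theorem. Sec. 6 treats the shadow, and Sec. 7 concludes.

## 2 Dark Matter Spikes

We set $G=c=1$ and take

$$\rho=\rho_b\,(r_b/r)^{\gamma},\qquad r>r_b,\qquad \tfrac94\le\gamma\le\tfrac73 .\tag{1}$$

The endpoints of this range are the two exponents used by DGK. Like them, we ignore the distant outer radius. Let $M_b$ be the mass inside the edge. For an empty cavity this is the black hole mass.

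The relativistic density vanishes at $4M_b$ [2], which is where DGK place the edge. A sharp step is an idealization. For example, the profile of [1] contains a factor $(1-8M_b/r)^3$, which is still only $0.22$ at $20M_b$.

We measure the strength of the spike by $y=8\pi r^2\rho$, and write $y_b=8\pi r_b^2\rho_b$. Throughout we assume

$$y_b\le \frac1{500},\qquad 4\pi r_b^3\rho_b\le M_b .\tag{2}$$

The total mass of the spike need not be small.

## 3 The Model

### 3.1 Action

Let $\phi^i$ be three real scalars with $\phi^i\phi^i=1$. Define

$$B^{ij}=g^{\mu\nu}\partial_\mu\phi^i\partial_\nu\phi^j,\qquad X=\tfrac12\operatorname{tr}B,\qquad J^2=\tfrac12\left[(\operatorname{tr}B)^2-\operatorname{tr}B^2\right].$$

The action is

$$S=\int\!\sqrt{-g}\left\{\frac{\mathcal R}{16\pi}-\chi A\left[J^{\gamma/2}+\frac{\gamma\sigma}{2}J^{\gamma/2-1}(X-J)\right]\right\}-\int_W\!\sqrt{-h}\,\left(T+\beta J_W^2\right).\tag{3}$$

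Here $W$ is a dynamical wall with induced metric $h$, and $J_W$ is $J$ computed with $h$. The constants $A$, $T$ and $\beta$ are positive. We set $\chi=1$ outside the wall and $\chi=\nu$ inside, so $\nu=0$ is an empty cavity. We also define

$$c=\gamma/2-1,\qquad \sigma=1-c .$$

The term proportional to $X-J\ge0$ is a shear energy of the usual elastic type [17]. The wall is a two-dimensional fluid, with surface density $\Sigma=T+\beta J_W^2$ and pressure $P=\beta J_W^2-T$.

### 3.2 Gravitational Equations

The hedgehog $\phi^i=x^i/r$ solves the scalar equations by symmetry. It has $X=J=1/r^2$, and hence

$$\rho=\chi A r^{-\gamma},\qquad p_r=-\rho,\qquad p_t=c\rho .$$

The choice $A=\rho_br_b^\gamma$ reproduces (1). On each side of the wall the metric is

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2M(r)}r,$$

$$M(r)=M_\pm+\frac{4\pi\chi A}{3-\gamma}\left(r^{3-\gamma}-r_b^{3-\gamma}\right).\tag{4}$$

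Subscripts $+$ and $-$ denote values just outside and just inside the wall, and $M_-=M_b$. We write

$$N=\sqrt f,\qquad x=1-f,\qquad \alpha=\frac{rf'}{8N}=\frac{x-y}{8N}.$$

The interior time coordinate is $N_+/N_-$ times the exterior one.

Put $\mu=4\pi r_b\Sigma$ and $\varepsilon=4\pi r_b(\Sigma+P)$. The junction conditions [18] are

$$N_--N_+=\mu,\qquad 4(\alpha_--\alpha_+)=\mu-2\varepsilon .\tag{5}$$

The second is equivalent to

$$\Upsilon\equiv\frac{y_+}{N_+}-\frac{y_-}{N_-}=\mu\left(3+\frac1{N_+N_-}\right)-4\varepsilon .$$

One wall parameter remains free. We choose

$$\varepsilon=\frac{\Upsilon}{10},\qquad\text{so that}\qquad \mu=\frac75\,\frac{\Upsilon N_+N_-}{1+3N_+N_-}.\tag{6}$$

This is a quadratic equation for $\mu$ with one root in $(0,y_b)$. The root fixes $M_+$, $T$ and $\beta$.

By (2), $y\le x$ just outside the wall. Since $[r(x-y)]'=(\gamma-2)y>0$, this persists, and $f$ increases outward.

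### 3.3 Energy Conditions and Main Result

The bulk obeys the dominant energy condition. So does the wall, because (6) gives $\mu>2\varepsilon>0$, or $-\Sigma<P<-\Sigma/2$. The wall is under tension and violates the strong energy condition.

Short waves in the bulk obey $\omega^2=k_r^2+k_\perp^2$ for compression and $\omega^2=k_r^2+\sigma k_\perp^2$ for shear, as follows from the energy (11) below. On the wall the squared speeds are $dP/d\Sigma=1$ and $-P/\Sigma<1$. None of these waves is superluminal.

**Theorem.** *Assume (1), (2) and (6), and suppose that either*

*(a) $\nu=0$ and $r_b\ge20M_b$, or*

*(b) $\nu=1/10$ and $r_b=4M_b$.*

*Consider a finite energy linear perturbation of the metric, the scalars and the wall that preserves the horizon area at first order. Its canonical energy is nonnegative, and vanishes only if the perturbation is pure gauge. In particular, no multipole of either parity has a growing mode.*

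A first order change of horizon area only moves the solution along the static family.

## 4 Energy of Perturbations

### 4.1 Stability Criterion

We use the canonical energy criterion of Hollands and Wald [19]; see [20] for its use with matter. Let $\mathcal E$ be the second order change of the total mass at fixed horizon area. It is the Hamiltonian of the linearized system, so it is quadratic in the first order perturbation, gauge invariant and conserved. A growing mode must have $\mathcal E=0$, since its energy would otherwise grow. Positivity therefore excludes growing modes.

Because $M(r)$ is unbounded, we read off $\mathcal E$ as the large $r$ limit of the second order change in the Hawking mass.

We work on a maximal slice ending at the bifurcation surface. This gauge can be reached by inverting $-\nabla^2+\nabla^2\mathcal N/\mathcal N$, where $\mathcal N>0$ is the static lapse. That operator is positive because it annihilates $\mathcal N$.

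The Hamiltonian constraint is then $R=16\pi\varrho+K_{ij}K^{ij}$, where $\varrho$ is the energy density on the slice. The term $K_{ij}K^{ij}$ and the kinetic energies of the matter are positive and of second order. The inertias involved are $\rho+p_t$, $\Sigma$ and $\Sigma+P$. By (7) below, these terms add a positive amount to $\mathcal E$. It is therefore enough to treat time symmetric data.

### 4.2 Second Variation of the Mass

Foliate the slice by spheres of area $4\pi r^2$. Let $u$ be their normal spacing, $H$ their mean curvature, $\mathcal K$ their Gauss curvature, and $\mathring A$ their traceless second fundamental form. Brackets denote area averages. Write $uH=2(1+b)/r$, so that $\langle b\rangle=0$.

The Hawking mass is $m=\frac r2\left(1-\langle r^2H^2/4\rangle\right)$. The standard evolution equation for $H$ is

$$R=2\mathcal K-\frac{2D^2u}{u}-\frac{2\partial_rH}{u}-\frac32H^2-|\mathring A|^2 ,$$

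where $D$ is the derivative on the spheres. Multiplying by $uH$ and averaging, as in Geroch's argument [21], gives the exact identity

$$m'=\frac{r^2}4\left\langle(1+b)\left(R+|\mathring A|^2\right)\right\rangle+\frac{r^2}2\left\langle b\left(\frac{H^2}4-\mathcal K\right)\right\rangle-\frac{r^3}4\langle DH\cdot Du\rangle .\tag{7}$$

Different multipoles and parities decouple in $\mathcal E$. Take a real harmonic $Y$ with $l\ge1$ and $\langle Y^2\rangle=1$, and define

$$L=l(l+1),\qquad\lambda=L-2,\qquad\Lambda=L-2f+rf'=\lambda+3x-y>0 .$$

At first order write

$$H=\frac{2N}r(1+kY),\qquad u=\frac{1+nY}N,\qquad r^2\mathcal K=1+\kappa Y .$$

Then $b=(k+n)Y$. If the first order change in $\varrho$ is $\varrho_1Y$, the linearized constraint is

$$8\pi r^2\varrho_1=\kappa+\Lambda n-\frac{2N}r\left(r^2Nk\right)' .\tag{8}$$

The second order part of (7) is

$$m_2'=4\pi r^2\langle(1+b)\varrho\rangle_2+\frac{r^2}4\langle|\mathring A|^2\rangle+(k+n)\left(fk-\frac\kappa2\right)-\frac L2kn .\tag{9}$$

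Across the wall, $H$ drops by $8\pi\Sigma$. Let $s Y$ be the fractional change of $J_W$. The average of $J_W$ equals $1/r^2$ exactly, because $\phi$ has degree one. To second order, $\langle rH/2\rangle=N-m_2/(rN)-Nk^2/2$. The first and second order jump conditions are therefore

$$N_-k_--N_+k_+=\varepsilon s,\qquad \frac{m_{2+}}{N_+}-\frac{m_{2-}}{N_-}=\frac {r_b}2\left(N_-k_-^2-N_+k_+^2+\varepsilon s^2\right).\tag{10}$$

A second order change in the area of the wall drops out by (5).

### 4.3 Energy of the Spike

Let $(1+jY)/r^2$ be the Jacobian of $\phi$ restricted to a sphere of the foliation. Its average is again exactly $1/r^2$. Let $\tau$ be the tilt of the lines $\phi=\text{const}$ from the normal, and $e$ the traceless strain. Then $J$ is this Jacobian times $\sqrt{1+\tau^2}$, and $X/J=1+|e|^2$ to second order. Hence $\varrho_1=\gamma\rho j/2$ and

$$4\pi r^2\langle(1+b)\varrho\rangle_2=\frac{\gamma y}4\left[(k+n)j+\frac c2j^2+\frac12\langle\tau^2\rangle+\sigma\langle|e|^2\rangle\right].\tag{11}$$

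**The bulk.** Displace a sphere by a proper distance $r\zeta Y$. This changes the variables by

$$\delta k=\frac{\Lambda\zeta}{2N},\qquad\delta\kappa=\lambda N\zeta,\qquad\delta j=-2N\zeta .\tag{12}$$

Since $\Lambda>0$, we can set $k=0$ on each side of the wall. This is the constant mean curvature foliation used by Bray [22]. The constraint (8) becomes

$$\kappa=-\Lambda n+\gamma yj/2 .\tag{13}$$

For polar perturbations, write the metric of the spheres, with zero shift, as

$$r^2\left[(1+\vartheta Y)\Omega_{AB}+2qY_{AB}\right].$$

Here $Y_{AB}$ is the traceless Hessian of $Y$, with $\langle Y_{AB}Y^{AB}\rangle=\lambda L/2$. Displace the hedgehog by $\xi\nabla^AY$. Then

$$r\vartheta'=2n,\qquad\kappa=\frac\lambda2(\vartheta+Lq),\qquad j=-\vartheta-L\xi,$$

$$\mathring A_{AB}=Nr^2q'Y_{AB},\qquad\tau=Nr\xi'\nabla Y,\qquad e=(q-\xi)Y_{AB}.$$

Substituting in (9) and using (13) gives $m_2'=\mathfrak e$, where

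$$\mathfrak e=\frac{\Lambda n^2}2+\frac{f(r\kappa'-\lambda n)^2}{2\lambda L}+\frac{\gamma y}{8L}\left[f(rj'+2n)^2+cLj^2+\sigma\lambda\left(j+\frac{2\kappa}\lambda\right)^2\right].\tag{14}$$

For $l=1$ we have $\kappa=0$, and the two terms containing $\kappa$ are absent. Let $I_-\ge0$ and $I_+\ge0$ be the integrals of $\mathfrak e$ over the cavity and the exterior.

**The wall.** On each side, the wall is displaced by some $\zeta_\pm$ from the leaf of equal area. By (12), its compression and curvature perturbations are

$$s=j_\pm-2N_\pm\zeta_\pm,\qquad\kappa_W=\kappa_\pm+\lambda N_\pm\zeta_\pm .$$

To compare the Hawking masses of the wall and the leaf, interpolate between them over a short interval of $r$. In the limit, only the terms of (9) and (11) containing $n$ survive, with $n\,dr=rN\,d\zeta$. The difference of the masses is

$$rN\int_0^\zeta\left[\left(f-\frac L2\right)k-\frac\kappa2+\frac{\gamma y}4j\right]d\zeta=rN\left(G-\frac{Nk^2}2\right),\tag{15}$$

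where the integrand varies according to (12), and

$$G=\alpha\Lambda\zeta^2+\frac{\lambda N\zeta^2}4-\frac{\kappa_W\zeta}2+\frac{\gamma y}4\zeta(s+N\zeta).$$

At the horizon $m_2=0$. Combining (10), (14) and (15) gives

$$\mathcal E=I_++\frac{N_+}{N_-}I_-+r_bN_+\left(G_--G_++\frac{\varepsilon s^2}2\right),\tag{16}$$

subject to

$$\Lambda_-\zeta_-=\Lambda_+\zeta_++2\varepsilon s .\tag{17}$$

These formulas are exact in the strength of the spike.

### 4.4 Comparison with a Single Scalar Field

Consider instead a static scalar $\phi(r)$ with any potential, joined to a Schwarzschild cavity by any fluid shell with $\Sigma\ge0$. This includes the DGK solution. Equations (7)–(10) still apply.

Take $l=1$, keep the spheres round, and keep $\phi$ constant on them. This is a quasi-spherical metric in the sense of Bartnik [23]. Choose

$$n=\kappa=s=0,\qquad k=\frac{K}{r^2N},$$

with $K$ constant. This solves (8) and the first condition in (10). Inside the cavity the geometry is exactly Schwarzschild, with the shell displaced from the center.

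The spacing $u$ changes only at second order. The definition of $m$ gives $\langle\ln(Nu)\rangle=m_2/(rf)+k^2/2$, and $\varrho$ changes by $-(\rho+p_r)\ln(Nu)$. In terms of $\tilde m=m_2+rfk^2/3$, equation (9) becomes

$$\tilde m'+\frac{4\pi r(\rho+p_r)}f\,\tilde m=-\frac{2\pi}3r^2(\rho+p_r)k^2 .$$

Equation (15) with $y=0$ gives $\tilde m_-=0$, and (10) then gives $\tilde m_+\le0$. The integrating factor is $\mathcal N/N$, so

$$\mathcal E\le-\frac{2\pi K^2}3\int_{r_b}^\infty\frac{\mathcal N(\rho+p_r)}{r^2f^{3/2}}\,dr<0 .\tag{18}$$

The inequality is strict because $\rho+p_r=f\phi'^2$ is not identically zero. The configuration therefore fails the stability criterion for every potential and every choice of $p_r(r_b)$. The same calculation applies to several radial scalars and to perfect fluids.

## 5 Determination of Stability

### 5.1 Radial and Axial Perturbations

For $l=0$ the hedgehog has no perturbation, and only the wall moves. Its potential energy is the exterior mass constant as a function of the wall radius $r$, determined by

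$$F\equiv N_+-N_-+4\pi r\Sigma=0 .$$

The function $F$ decreases with that constant, and $F'=0$ in equilibrium by (5). We therefore need $F''>0$.

We have $r^2N''=(\gamma y/2-x-16\alpha^2)/N$ and $r^2(4\pi r\Sigma)''=6\varepsilon$. Also $0\le\alpha_+\le\alpha_-$, and $16\alpha_-^2\le1/8$ because $x_-\le1/2$. Using $\gamma\ge9/4$,

$$r^2F''\ge6\varepsilon+\frac98\Upsilon-\mu\left(1+\frac9{8N_+N_-}\right)=\frac32\varepsilon+\frac{19}8\mu>0 .$$

For axial perturbations, $k$, $n$, $\kappa$, $j$ and $s$ all vanish. By (9)–(11), $\mathcal E$ is a sum of positive multiples of $|\mathring A|^2$, $\tau^2$ and $|e|^2$. It vanishes only for a diffeomorphism.

### 5.2 The Wall Term

Put $\Delta=\zeta_--\zeta_+$ and $z=N_+\zeta_+$. Equation (17) reads

$$\Lambda_-\Delta=(\Lambda_+-\Lambda_-)\zeta_++2\varepsilon s .$$

Using this and (5), we find

$$\begin{aligned}G_--G_+={}&\left[\frac\lambda2(\mu-\varepsilon)+Z\right]\zeta_+^2+4\alpha_-\varepsilon s\zeta_+-\frac{\gamma y_b}4\left[\zeta_+(s+z)-\nu\zeta_-(s+N_-\zeta_-)\right]\\&+\left(\alpha_-\Lambda_--\frac{\lambda N_-}4\right)\Delta^2-\frac{\kappa_-\Delta}2,\end{aligned}\tag{19}$$

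where

$$Z=\tfrac14(\mu-2\varepsilon)(\Lambda_+-\lambda)+\alpha_-(\Lambda_+-\Lambda_-).$$

For $l=1$ the second line of (19) is nonnegative. For $l\ge2$ we control it with $I_-$, as follows.

In the cavity, $\lambda\le\Lambda\le\lambda+3$, $c\ge1/8$ and $\gamma y\le1/8$. Equations (13) and (14) and the Cauchy–Schwarz inequality give

$$\kappa^2\le4\lambda\mathfrak e,\qquad\lambda n^2\le2\mathfrak e,\qquad f(r\kappa'-\lambda n)^2\le2\lambda L\mathfrak e .$$

Since $\lambda\ge4$, it follows that

$$(rf\kappa^2)'=(1-y)\kappa^2+2f\kappa(r\kappa'-\lambda n)+2f\lambda\kappa n\le6\lambda^2\mathfrak e .$$

Integrating from the horizon gives $r_bf_-\kappa_-^2\le6\lambda^2I_-$. The sum of $I_-/(r_bN_-)$ and the second line of (19) is then at least

$$-\left(\frac{3\lambda^2}{8N_-}+\frac\lambda4\right)\Delta^2\ge-(\Lambda_-\Delta)^2 .$$

Table 1 lists bounds that follow from (2), (5) and (6). They use $\Lambda_+-\Lambda_-=3\mu(N_++N_-)-(1-\nu)y_b$. In case (a), the third row follows from $1.4/(1+3f_+)-0.1/f_+\ge1/4$.

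**Table 1.** Bounds on the wall quantities.

| Quantity | Case (a) | Case (b) |
|---|---|---|
| $f_+$ | $\ge0.898$ | $[0.4989,\,0.5]$ |
| $\varepsilon N_+/y_b$ | $0.1$ | $[0.09,\,0.0901]$ |
| $(\mu-\varepsilon)/(y_bN_+)$ | $\ge0.25$ | $\ge0.32$ |
| $(\Lambda_+-\Lambda_-)/y_b$ | $[1,\,1.11]$ | $[0.6,\,0.62]$ |
| $\alpha_-/N_+$ | $[0,\,0.014]$ | $[0.1249,\,0.1252]$ |
| $Z/(y_bN_+)$ | $\ge0$ | $\ge0.13$ |

In both cases $|\Lambda_-\Delta|\le y_b(1.11|\zeta_+|+0.26|s|)$, so

$$N_+(\Lambda_-\Delta)^2/y_b\le0.007z^2+0.0003s^2 .$$

In case (b), $|N_+\Delta|\le0.00085(|z|+|s|)$ and $|\mu\zeta_+|\le0.0011|z|$. Replacing $N_+\zeta_-(s+N_-\zeta_-)$ by $z(s+z)$ therefore changes $\mathcal E/(r_by_b)$ by less than $0.0004(z^2+s^2)$.

For every $l\ge1$ we conclude that

$$\begin{aligned}\frac{\mathcal E}{r_by_b}\ge{}&\frac{I_+}{r_by_b}+\frac{\lambda(\mu-\varepsilon)/2+Z}{y_bN_+}z^2+\frac{\varepsilon N_+}{y_b}\left(\frac{s^2}2+\frac{4\alpha_-}{N_+}sz\right)\\&-(1-\nu)\frac\gamma4z(s+z)-0.008z^2-0.001s^2 .\end{aligned}\tag{20}$$

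It remains to bound $I_+$ in terms of $j_+=s+2z$.

### 5.3 Polar Perturbations with $l\ge2$

Let $p=lN$. In (14) we use

$$f(rj'+2n)^2\ge-2pj(rj'+2n)-l^2j^2,\qquad\left(j+\frac{2\kappa}\lambda\right)^2\ge j^2-\frac{4\Lambda}\lambda jn .$$

The second inequality follows from (13).

Now integrate the term containing $(j^2)'$ by parts. Finite energy implies $ryj^2\to0$ along a sequence of radii, so there is no contribution from infinity. Since $N$ increases, $(ryp)'\ge(3-\gamma)yp$. Also $cL+\sigma\lambda=L-4+\gamma$. The integrand that remains is at least

$$\frac{\Lambda n^2}2+\frac{\gamma y}{8L}\left[(l-4+\gamma)j^2-4(p+\sigma\Lambda)jn\right].$$

This is nonnegative if $\gamma y(p+\sigma\Lambda)^2\le L\Lambda(l-4+\gamma)$. That condition holds because $p+\sigma\Lambda\le3\Lambda/2$, $\Lambda\le L$, $l-4+\gamma\ge1/4$ and $\gamma y<1/200$. Keeping the boundary term,

$$\frac{I_+}{r_by_b}\ge\frac{\gamma N_+}{8(l+1)}\,j_+^2 .\tag{21}$$

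Write $z(s+z)=zj_+-z^2$. Minimizing over $j_+$,

$$\frac{\gamma N_+}{8(l+1)}j_+^2-(1-\nu)\frac\gamma4zj_+\ge-\frac{(1-\nu)^2\gamma(l+1)}{8N_+}z^2 .$$

We also use $s^2/2+4asz\ge0.4s^2-40a^2z^2$ with $a=\alpha_-/N_+$. Equation (20) then gives $\mathcal E/(r_by_b)\ge0.03s^2+C_lz^2$, where

$$\text{(a)}\quad C_l=0.125\lambda+0.25\gamma-0.132\gamma(l+1)-0.009,$$

$$\text{(b)}\quad C_l=0.16\lambda+0.225\gamma-0.144\gamma(l+1)+0.065 .$$

For $\gamma\le7/3$, both exceed $0.14$ at $l=2$. Both increase with $l$, because $\lambda$ rises by at least $6$ at each step. Hence $\mathcal E>0$ unless $s=z=0$.

### 5.4 The Dipole

For $l=1$, equation (13) gives $n=\gamma yj/(2\Lambda)$, and

$$\mathfrak e=\frac{\gamma y}{16}\left[fa^2+\left(\gamma-2+\frac{2\gamma y}\Lambda\right)j^2\right],\qquad a=rj'+\frac{\gamma y}\Lambda j .$$

For any function $d(r)$ we have $fa^2\ge-2(1-d)ja-(1-d)^2j^2/f$. Integrating by parts as before gives

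$$\frac{I_+}{r_by_b}\ge\frac\gamma{16}(1-d_+)\,j_+^2 ,\tag{22}$$

provided that

$$\mathcal Od\ge x+\frac{(x-d)^2}f,\qquad\mathcal O=\gamma-1+\frac{2\gamma y}\Lambda-r\frac{\mathrm d}{\mathrm dr}.\tag{23}$$

From $r\Lambda'=\gamma y-\Lambda$ and $ry'=(2-\gamma)y$ we obtain

$$\mathcal O\Lambda=3\gamma x,\qquad\mathcal O\Lambda^2=(\gamma+1)\Lambda^2,\qquad\mathcal O(\Lambda y)=2(\gamma-1)\Lambda y+\gamma y^2 .$$

We therefore choose

$$d=\frac\Lambda{3\gamma}+\frac{\Lambda(\Gamma\Lambda+y)}{9\gamma f_+},\qquad\Gamma=\frac{(\gamma-1)^2}{\gamma(\gamma+1)}\le\frac8{35},\tag{24}$$

where $f_+$ is the constant value at the wall. This gives

$$\mathcal Od=x+\frac1{f_+}\left(x-\frac\Lambda{3\gamma}\right)^2 .$$

The second term of $d$ lies between $0$ and $x-\Lambda/(3\gamma)$, and $f\ge f_+$. Thus (23) holds.

**Case (b).** Here $\Lambda_+\le1.502$, so $\gamma d_+\le0.617$. Equations (20) and (22) give

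$$\frac{\mathcal E}{r_by_b}\ge0.146s^2-0.054|sz|+0.023z^2 ,$$

which is positive definite.

**Case (a).** Here the Newtonian terms cancel, so we return to the exact expression (16). In the empty cavity $G_-=(\Lambda_-\zeta_-)^2/(24N_-)$. Outside, $\alpha_+=(\Lambda_+-2y_b)/(24N_+)$. Using (17) and dropping a positive multiple of $\varepsilon^2s^2$,

$$N_+(G_--G_+)\ge-\frac{\mu\Lambda_+^2z^2}{24f_+N_-}+\frac{\varepsilon\Lambda_+sz}{6N_-}+\frac{y_b\Lambda_+z^2}{12f_+}-\frac{\gamma y_b}4z(s+z).$$

Add (22) and the term $N_+\varepsilon s^2/2$. Use $3x_+=\Lambda_++y_b$, equation (6) and $N_+N_-\ge f_+$. With $v=\Lambda_+z/6$, the result is

$$\frac{\mathcal E}{r_by_b}\ge a_1s^2-a_2sv+a_3v^2 ,\tag{25}$$

where

$$a_1=\frac{\gamma(1-d_+)}{16}+\frac1{20},\qquad a_2=\frac12+\frac{\Gamma\Lambda_++y_b}{6f_+}-\frac1{10N_+N_-},$$

$$a_3=\frac1{f_+}\left(1-\Gamma-\frac{2.1}{1+3f_+}\right).$$

We have $x_-\le0.1$ and $\Lambda_+\le3x_-+1.11y_b$. The three coefficients are bounded as follows.

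- Since $\gamma d_+\le0.104$, we have $a_1\ge0.184$.
- Since $1/(N_+N_-)\ge1+x_-$, we have $0<a_2\le0.4+0.028x_-+0.0005\le0.404$.
- The function $(27/35-0.225f)(1+3f)$ is concave and exceeds $2.1$ at $f=0.898$ and at $f=1$. Hence $a_3\ge0.225$.

Therefore $4a_1a_3\ge0.1656>0.1633\ge a_2^2$, and (25) is positive definite.

In every polar multipole, then, $\mathcal E=0$ forces $s=\zeta_\pm=0$. Equation (16) then forces $I_\pm=0$, and (14) shows that the perturbation is a diffeomorphism. Together with Sec. 5.1, this proves the theorem. ∎

## 6 Observational Consequences: Shadow

Outside the wall $2f-rf'>0$, so the only photon sphere lies in the cavity. For an empty cavity the shadow radius is exactly

$$r_{\rm sh}=3\sqrt3\,M_b\,\frac{N_-}{N_+}.$$

To first order in $y_b$, the fractional enlargement is $1.4y_b/(1+3f_-)$. This equals $0.38y_b$ at $r_b=20M_b$.

In case (b) the wall contributes $0.50y_b$. The matter in the cavity contributes $-3\,\delta f/2=-0.05y_b$, where $\delta f$ is the change in $f$ at $r=3M_b$ at fixed $M_b$. The total is $0.45y_b$.

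Table 2 evaluates these expressions for the four spikes of [7]. We take the outer densities from the fourth column of their Table 2, whose heading appears to be interchanged with that of the density column in their Table 1. All four spikes satisfy (2), with the edge at either $4M_b$ or $20M_b$.

**Table 2.** Spike strength and shadow enlargement. The parameter $\alpha_\gamma$ is the spike normalization used in [7].

| Black hole | $\gamma$ | $\alpha_\gamma$ | $y_b$ at $4M_b$ | Case (a), $20M_b$ | Case (b) | DGK |
|---|---|---|---|---|---|---|
| Sgr A\* | 7/3 | 1.94 | $5.3\times10^{-5}$ | 0.0012% | 0.0024% | 0.1% |
| Sgr A\* | 9/4 | 1.94 | $3.8\times10^{-6}$ | 0.0001% | 0.0002% | 0.005% |
| M87\* | 7/3 | 0.1 | $2.0\times10^{-5}$ | 0.0004% | 0.0009% | 0.045% |
| M87\* | 7/3 | 1.94 | $1.0\times10^{-3}$ | 0.023% | 0.047% | 1.4% |

The enlargement of 1.4% found by DGK is thus specific to the stresses of their model. With the same density outside $4M_b$, the stable solution gives an effect about thirty times smaller.

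## 7 Conclusion

We have given a covariant scalar field action with an exact solution describing a black hole inside a power law spike with an inner edge. The solution obeys the dominant energy condition, has no superluminal waves, and is linearly stable with the backreaction of the spike included. By contrast, a spike made of one static scalar field loses energy when the black hole moves off center.

The result has limits. An exactly empty cavity is proved stable only for $r_b\ge20M_b$. At $4M_b$ the density drops by a factor of ten but not to zero. The wall is treated as infinitely thin, and nonlinear stability is not addressed. As in [7], the couplings are fitted to each spike, and the stresses differ from those of cold DM, so the action is an effective description.

We have not computed quasinormal frequencies. The theorem shows that the coupled gravity–DM ringdown problem for this action contains no growing mode.
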